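\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}
\title{Degravitation and the Effective Barycentre to All Orders in the Nonlocality Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ point masses in theories where Newton's constant is replaced by a covariant differential operator, using the minimal action that generates such a coupling. For a broad class of filters, which includes the degravitation model of Dirkes and the exponential ghost-free model, we obtain the complete 1.5 post-Newtonian Lagrangian and its conserved barycentre. Both are exact in the nonlocality scales. For the ultraviolet filter of Dirkes, with scale $\sqrt\kappa$, they differ from general relativity only by terms exponentially small in the separation, so the power-law corrections reported earlier are absent. We then determine the second post-Newtonian dynamics of that model to all orders in $\kappa/r^2$. Every point mass acquires tidal polarisabilities, which we compute for all multipoles. They produce a potential proportional to $\kappa^{3/2}/r^6$, and the first power-law correction to the barycentre appears at third post-Newtonian order.
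\end{abstract}
\maketitle

\section{Introduction:}
We begin by specifying the theory and recalling what is known about its many-body problem. Chapter two derives the 1.5 post-Newtonian (1.5PN) Lagrangian, and chapter three its barycentre. Chapter four treats the second post-Newtonian order. Each of these three chapters has an appendix of the same title which completes its calculations.

\subsection{The nonlocal field equations and their action:}
Degravitation \cite{ADDG} replaces Einstein's equations by $G_{\alpha\beta}=8\pi c^{-4}G_N\,b(\Box_g)T_{\alpha\beta}$, where the function $b$ is called the filter. The model of Dirkes \cite{Dirkes,Dirkes2} is
\begin{equation}\label{model}
b(z)=\frac{1-\sigma}{1-\sigma e^{\kappa z}}\ \frac{\Lambda z}{\Lambda z-1},\qquad G_N=\frac{G}{1-\sigma},\qquad 0<|\sigma|<1,\quad \kappa>0 .
\end{equation}
We call the limit $\Lambda\to\infty$, in which the barycentre of \cite{Dirkes} was computed, the ultraviolet model.

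As explained in \cite{Barvinsky} and accepted in \cite{Dirkes}, these field equations are only the part linear in the curvature of a variational system. We use the minimal action \cite{Barvinsky,Modesto,BGKM},
\begin{equation}\label{action}
S=\frac{1}{16\pi G_N}\Big[I+\langle \mathrm{Ric},F(\Box_g)\,\mathrm{Ric}\rangle\Big]-\sum_Am_A\int d\tau_A,\qquad I=\int d^4x\sqrt{-g}\,R ,
\end{equation}
with the notation
\begin{equation*}
\langle X,Y\rangle=\int d^4x\sqrt{-g}\,\Big(X^{\alpha\beta}Y_{\alpha\beta}-\frac12X^\alpha_{\ \alpha}Y^\beta_{\ \beta}\Big),\qquad
a=\frac1b,\qquad F=\frac{a-1}{z},\qquad q=Fb=\frac{1-b}{z}.
\end{equation*}
We set $c=1$ in derivations and omit the time integral for static fields. For finite $\Lambda$, inverse powers of $\Box_g$ are defined by decay at spatial infinity.

For every metric, $\delta I=-\langle\delta g,\mathrm{Ric}\rangle$. On a Ricci-flat background we write $\delta\mathrm{Ric}=-\frac12\mathcal E\,\delta g$, and the operator $\mathcal E$ is symmetric. In flat spacetime $\mathcal E^2=\Box\mathcal E$. The quadratic part of the bracket in \eqref{action} is therefore $\frac14\langle \delta g,a(\Box)\mathcal E\,\delta g\rangle$, which gives the required linear equations.

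We admit every filter which is positive for $z<0$ and has the form
\begin{equation}\label{class}
b(z)=\int_{[0,\infty)}e^{sz}\,d\nu(s),\qquad \int_{s>0}s^{-1/2}\,d|\nu|(s)<\infty ,
\end{equation}
where $\nu$ is a finite signed measure. The ultraviolet model has $\nu=(1-\sigma)\sum_{j\ge0}\sigma^j\delta_{j\kappa}$. For finite $\Lambda$ this is convolved with $\delta_0-\Lambda^{-1}e^{-s/\Lambda}ds$. The ghost-free model $b=e^{\kappa z}$ \cite{BGKM} has $\nu=\delta_\kappa$.

A filter is called \emph{short-ranged} if $b(0)=1$ and $\int e^{\mu_0^2s}d|\nu|<\infty$ for some $\mu_0>0$. In the ultraviolet model this holds for every $\mu_0<\sqrt{\ln(1/|\sigma|)/\kappa}$.

Our results concern the formal expansion in $1/c$, at fixed filter, of the conservative dynamics. It contains only even powers, so that 1.5PN accuracy means an error $\mathcal O(c^{-4})$. Scale-free self-field divergences are set to zero, as in dimensional regularisation. Finite self-interactions are kept.

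\subsection{Earlier work and the new results:}
For the ultraviolet model, Dirkes \cite{Dirkes} reported the barycentre
\begin{equation}\label{old}
M\mathbf R=[M\mathbf R]^{GR}-\frac{\sigma}{(1-\sigma)^2}\frac{G}{c^2}\sum_{A\ne B}\frac{m_Am_B}{r_{AB}}\Big[4-\frac\sigma2+\frac{831}{10}\frac{\kappa}{r_{AB}^2}\Big]\mathbf r_A+\mathcal O(c^{-4},\kappa^2).
\end{equation}
Related calculations of the mass and the quadrupole moment are in \cite{Dirkes2}. The post-Newtonian $n$-body equations of motion were not derived in \cite{Dirkes}, so \eqref{old} was not tested against a conservation law.

The linearised fields of \eqref{action} are well understood \cite{Tseytlin,BGKM,Review}, and we borrow their heat-kernel representation from \cite{Frolov}. Tedesco \cite{Tedesco} recently gave a 1PN many-body Lagrangian for local fourth-order theories, constructed from the linearised metric in a regime close to general relativity (GR). Terms quadratic in the Ricci tensor do not change tree-level graviton amplitudes \cite{Dona}, and give no long-range potential when treated as small perturbations \cite{Accettulli}. Love numbers of black holes in quadratic gravity are studied in \cite{Bhattacharyya}.

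To our knowledge the following results are new.
\begin{enumerate}
\item The nonlinear Lagrangian \eqref{L1} and its conserved barycentre \eqref{bary}, valid at all separations for every filter \eqref{class}. They replace \eqref{old}, which we find to be incorrect.
\item Their exponential approach \eqref{efface} to GR for short-ranged filters.
\item The 2PN Lagrangian \eqref{L2} to all orders in $\kappa/r^2$, with the explicit coefficients \eqref{lambda}. It shows that the action \eqref{action} does have a long-range effect.
\end{enumerate}

\section{The effective Lagrangian of an $n$-body system:}
We compute the Fokker action, that is, the gauge-fixed action evaluated on the field of the particles \cite{DEF}. We use the variables of \cite{KolSmolkin},
\begin{equation*}
ds^2=-e^{2\phi}(dt-\mathcal A_idx^i)^2+e^{-2\phi}\gamma_{ij}dx^idx^j .
\end{equation*}
To the required accuracy a particle has the Lagrangian
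\begin{equation}\label{pp}
m\Big[-1+\frac{v^2}2+\frac{v^4}8-\Big(1+\frac32v^2\Big)\phi+\mathcal A_iv^i-\frac{\phi^2}2\Big].
\end{equation}

\subsection{The terms linear in Newton's constant:}
We impose harmonic coordinates by adding $-\frac12\int d^4x\,H_\alpha\,a(\Box)H^\alpha$ to the bracket in \eqref{action}, where $H^\alpha=\partial_\beta(\sqrt{-g}g^{\alpha\beta})$. This replaces $\mathcal E$ by $\Box$, and the quadratic action becomes
\begin{equation*}
\frac1{8\pi G_N}\int d^4x\Big[\phi\,\Box a(\Box)\phi-\frac14\mathcal A_i\,\Box a(\Box)\mathcal A_i\Big]
\end{equation*}
plus a separate term for $\gamma_{ij}-\delta_{ij}$. As in GR, that field is $\mathcal O(c^{-4})$ and first contributes at 2PN order.

Let $\mathcal G(z)=-4\pi b(z)/z$. The static Green function $\mathcal G(\Delta)\delta^3$ is
\begin{equation}\label{u}
u(r)=\int d\nu(s)\,u_s(r),\qquad u_s(r)=\frac1r\,\mathrm{erf}\Big(\frac r{2\sqrt s}\Big),\qquad u_0(r)=\frac1r .
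\end{equation}
Our regularisation sets $u_0(0)=0$, so that $u(0)=\int_{s>0}d\nu(s)/\sqrt{\pi s}$. At leading order $\phi=-U$, where $U(\mathbf x)=G_N\sum_Bm_Bu(|\mathbf x-\mathbf r_B|)$.

Retardation enters through $\mathcal G(\Box)=\mathcal G(\Delta)-\mathcal G'(\Delta)\partial_t^2+\dots$. Differentiating $\mathcal G(-k^2)$ with respect to $\mathbf k$ shows that $w=\mathcal G'(\Delta)\delta^3$ satisfies $\nabla w=-\frac12\mathbf x\,u$. In units of $\frac12G_Nm_Am_B$, each ordered pair of bodies thus receives the three contributions
\begin{equation}\label{exchange}
\Big(1+\frac32v_A^2+\frac32v_B^2\Big)u,\qquad -4\,\mathbf v_A\!\cdot\!\mathbf v_B\,u,\qquad
-v_A^iv_B^j\partial_{ij}w=\frac12\big[\mathbf v_A\!\cdot\!\mathbf v_B\,u+ru'\,(\mathbf n\!\cdot\!\mathbf v_A)(\mathbf n\!\cdot\!\mathbf v_B)\big].
\end{equation}
They come from $\phi$, from $\mathcal A_i$ and from retardation. Here $r\,\mathbf n=\mathbf r_A-\mathbf r_B$.

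\subsection{The nonlinear vertex:}
The only bulk vertex needed at this order is the static $\phi^3$ term. Any other vertex contains more fields, time derivatives, or fields of higher post-Newtonian order.

For a static metric let $N^\alpha$ be the unit vector along $\partial_t$, and put $P_{\alpha\beta}=g_{\alpha\beta}+2N_\alpha N_\beta$. On static scalars $\Box_g$ acts as $D=e^{2\phi}\Delta_\gamma$. The standard static reduction of the Ricci tensor reads
\begin{equation}\label{ricci}
\mathrm{Ric}=(D\phi)P+Z,\qquad Z_{ij}=R_{ij}[\gamma]-2\partial_i\phi\,\partial_j\phi ,
\end{equation}
where $Z$ is purely spatial. For static scalars $f,f'$ and a spatial tensor $Y$ we have (Appendix A)
\begin{equation}\label{blocks}
\langle fP,f'P\rangle=2\int\!\sqrt{-g}\,ff',\qquad\langle fP,Y\rangle=0,\qquad
\Box_g(fP)=\big[(D+V)f\big]P+fY_0 .
\end{equation}
Here $V=-4g^{ij}\partial_i\phi\,\partial_j\phi$, and $Y_0$ is spatial and quadratic in $\partial\phi$.

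Now take $\gamma_{ij}=\delta_{ij}$, for which $H^\alpha$ vanishes identically. The quantities $Z$, $V$ and $Y_0$ are all $\mathcal O(\phi^2)$. By \eqref{blocks} they drop out of the nonlocal term at cubic order. Since $I=2\int\phi\Delta\phi$, the gravitational Lagrangian is
\begin{equation}\label{static}
\frac1{8\pi G_N}\int d^3x\,(\Delta\phi)\;a\big(e^{2\phi}\Delta\big)\,\phi+\mathcal O(\phi^4).
\end{equation}
The tensor problem has become a scalar one. In Appendix A we evaluate the cubic part of \eqref{static} at $\phi=-U$. It equals $G_N^2\sum_{A,B,C}m_Am_Bm_CW_{ABC}$, where
\begin{equation}\label{W}
W_{ABC}=\int_{s>0}\!d\nu(s)\,\frac{e^{-r_{AB}^2/4s}}{\sqrt{4\pi s}}\int_0^1\!d\alpha\int\! d\nu(s')\;u_{s'+\alpha(1-\alpha)s}\big(|\mathbf r_C-(1-\alpha)\mathbf r_A-\alpha\mathbf r_B|\big).
\end{equation}
This is a smoothed potential of body $C$, averaged along the segment from $A$ to $B$.

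\subsection{The 1.5 post-Newtonian Lagrangian:}
We add \eqref{exchange}, \eqref{W} and the kinetic and $\phi^2$ terms of \eqref{pp}. With $u_{AB}=u(r_{AB})$ the result is
\begin{equation}\label{L1}
\begin{split}
\mathcal L={}&\sum_Am_A\Big(\frac{v_A^2}2+\frac{v_A^4}{8c^2}\Big)+\frac{G_N}2\sum_{A,B}m_Am_Bu_{AB}\\
&+\frac{G_N}{4c^2}\sum_{A,B}m_Am_B\Big[\big(3v_A^2+3v_B^2-7\mathbf v_A\!\cdot\!\mathbf v_B\big)u_{AB}+r_{AB}u'_{AB}(\mathbf n_{AB}\!\cdot\!\mathbf v_A)(\mathbf n_{AB}\!\cdot\!\mathbf v_B)\Big]\\
&+\frac{G_N^2}{c^2}\sum_{A,B,C}m_Am_Bm_C\Big[W_{ABC}-\frac12u_{AC}u_{BC}\Big]+\mathcal O(c^{-4}).
\end{split}
\end{equation}
The sums include equal labels. The term in $r_{AB}u'_{AB}$ is zero for $A=B$, and the constants with $A=B=C$ are omitted.

For $b=1$ we have $u=1/r$ and $W=0$, and \eqref{L1} is the Einstein--Infeld--Hoffmann Lagrangian $\mathcal L_{EIH}$ \cite{PoissonWill}.

Covariance gives a check on the nonlinear term. A uniform potential $U_0$ can only rescale clocks and rods, so it must change $\frac12u(r)$ into $\frac12e^{-U_0}u(e^{U_0}r)$. Replace the potential of one body by $U_0$ in the last line of \eqref{L1}, and use $\int_{s>0}d\nu\,e^{-r^2/4s}/\sqrt{4\pi s}=\frac12(ru)'$. The result is $U_0[\frac12(ru)'-u]=\frac12U_0(ru'-u)$, as required.

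\section{The effective barycentre:}
\subsection{The conservation law:}
The mass and the barycentre belonging to \eqref{L1} are
\begin{equation}\label{bary}
M=\sum_A\hat m_A,\qquad M\mathbf R=\sum_A\hat m_A\mathbf r_A,\qquad
\hat m_A=m_A\Big[1+\frac{v_A^2}{2c^2}-\frac{G_N}{2c^2}\sum_Bm_Bu_{AB}\Big],
\end{equation}
up to $\mathcal O(c^{-4})$. The equal sharing of each pair energy is familiar from approximately relativistic mechanics \cite{Woodcock}. We verify the conservation law directly.

Translation invariance conserves the momentum $\mathbf p=\sum_A\partial\mathcal L/\partial\mathbf v_A$, which is
\begin{equation}\label{mom}
\mathbf p=\sum_A\hat m_A\mathbf v_A+\frac{G_N}{2c^2}\sum_{A\ne B}m_Am_Bu'_{AB}\,(\mathbf n_{AB}\!\cdot\!\mathbf v_A)\,(\mathbf r_A-\mathbf r_B).
\end{equation}
The leading equations of motion, $\dot{\mathbf v}_A=G_N\sum_{B\ne A}m_Bu'_{AB}\mathbf n_{AB}$, give
\begin{equation*}
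\frac{d\hat m_A}{dt}=\frac{G_N}{2c^2}\sum_{B\ne A}m_Am_Bu'_{AB}\,\mathbf n_{AB}\!\cdot\!(\mathbf v_A+\mathbf v_B)+\mathcal O(c^{-4}).
\end{equation*}
The summand is antisymmetric in $A$ and $B$, so $M$ is constant. Exchanging labels also shows that $\sum_A\mathbf r_A\,d\hat m_A/dt$ is the second term of \eqref{mom}. Hence $d(M\mathbf R)/dt=\mathbf p+\mathcal O(c^{-4})$, and the barycentre moves uniformly.

Equation \eqref{bary} does not depend on our choice of the minimal action. At this order, covariant terms cubic or higher in the curvature can only add a translation-invariant static potential of order $c^{-2}$. Such a potential enters no step of the argument.

The term $B=A$ in \eqref{bary} turns $m_A$ into the physical mass
\begin{equation*}
M_A=m_A-\frac{G_Nm_A^2\,u(0)}{2c^2}+\mathcal O(c^{-4}).
\end{equation*}
For a binary with $\mathbf R=0$, $\mathbf r=\mathbf r_1-\mathbf r_2$ and $m=M_1+M_2$, the positions are
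\begin{equation*}
\mathbf r_1=\frac{M_2}m\mathbf r+\mathbf y,\qquad\mathbf r_2=-\frac{M_1}m\mathbf r+\mathbf y,\qquad
\mathbf y=\frac{M_1M_2(M_1-M_2)}{2c^2m^3}\big[v^2-G_Nm\,u(r)\big]\mathbf r .
\end{equation*}

\subsection{Widely separated bodies:}
Let the filter be short-ranged, let $r$ be the smallest separation, and fix $\mu<\mu_0$. Appendix B shows that for $A\ne B$ and any $C$,
\begin{equation}\label{bounds}
u_{AB}=\frac1{r_{AB}}+\mathcal O(e^{-\mu r}),\qquad W_{ABC}=\mathcal O(e^{-\mu r}),\qquad W_{AAB}=\frac{u(0)}{2r_{AB}}+\mathcal O(e^{-\mu r}),
\end{equation}
and that these estimates may be differentiated once.

Apart from constants, the only deviations from $\mathcal L_{EIH}$ that survive in \eqref{L1} are therefore
\begin{equation*}
-\frac{G_Nu(0)}{4c^2}\sum_Am_A^2v_A^2+\Big(\frac12-1\Big)\frac{G_N^2u(0)}{c^2}\sum_{A\ne B}\frac{m_A^2m_B}{r_{AB}} .
\end{equation*}
These are exactly the changes of the Newtonian kinetic and potential terms under $m_A\to M_A$. The self-energy thus contributes equally to inertial and gravitational mass. Up to constants and $\mathcal O(c^{-4})$,
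\begin{equation}\label{efface}
\mathcal L=\mathcal L_{EIH}(G_N,M_A)+\mathcal O(e^{-\mu r}),\qquad
\hat m_A=\hat m_A^{GR}(G_N,M_B)+\mathcal O(e^{-\mu r}).
\end{equation}

This contradicts \eqref{old}, and the discrepancy can be seen without using \eqref{action}. At $\kappa=0$ the ultraviolet model is exactly GR with constant $G_N$. The potential term of the barycentre must then have the coefficient $\frac12(1-\sigma)^{-1}=\frac12+\frac\sigma2+\dots$, whereas \eqref{old} gives $\frac12+4\sigma+\dots$. The term $831/10$ was obtained from the first moment of the Laplacian of the field energy density. That moment is a surface term, because $\Delta\mathbf x=0$.

The bound $|\sigma|\le9.3\cdot10^{-4}$ inferred in \cite{Dirkes} from Mercury does not hold either. The precession found there depends on $\sigma$ only through $G_NM_\odot$, and this is the product that Kepler's law measures.

\section{The effective dynamics at second post-Newtonian order:}
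We now look for the first effect that is not exponentially small. We assume that the filter is short-ranged, that $F$ has no zero on $z\le0$, and that $b(-\infty)\ne0,1$. The ultraviolet model satisfies these conditions, since $F=\frac{\sigma}{1-\sigma}(1-e^{\kappa z})/z$.

\subsection{The reduction to general relativity:}
We adapt the auxiliary-field treatment of quadratic gravity \cite{Hindawi}. The bracket in \eqref{action} is the extremum, over a symmetric tensor $h$, of
\begin{equation*}
I[g]+\langle h,\mathrm{Ric}\rangle-\frac14\langle h,F^{-1}h\rangle ,
\end{equation*}
where $F^{-1}=1/F$. Substitute $g=\tilde g+h$. Because $\delta I=-\langle\delta g,\mathrm{Ric}\rangle$, the term linear in $h$ cancels for every $\tilde g$. If $\tilde g$ is Ricci-flat, what remains is
\begin{equation}\label{aux}
I[\tilde g]-\frac14\langle h,(F^{-1}+\mathcal E)h\rangle+\mathcal O(h^3).
\end{equation}
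The theory is thus GR coupled to a field $h$, with the particles moving in $\tilde g+h$.

The flat propagator of $h$ is $(F^{-1}+\mathcal E)^{-1}=F-F^2b\,\mathcal E$. At each order in time derivatives, this propagator and the vertices are smooth for all real spatial momenta, including zero, and have power-law bounds at infinity. Their kernels therefore decay faster than any power of the distance.

Consider a tree diagram of the Fokker action. No bulk vertex has exactly one $h$ leg, so every connected cluster of $h$ lines has all its ends, at least two, on worldlines. Clusters that touch two different bodies decay faster than any power of $r$. The other clusters are localised around one body. Up to rapidly decaying terms, the system therefore consists of $n$ small spherical bodies in vacuum GR.

We can now use the worldline effective action \cite{GoldbergerRothstein,BDF}. The conservative action of a small spherical body is $-M_A\int d\tau_A$ plus local invariants formed from its electric and magnetic tidal moments ($l\ge2$) and their time derivatives. Terms containing the Ricci tensor or the four-acceleration are removed by redefining the metric and the worldline.

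A term with $j$ factors of $m_A$ and $p$ electric moments has the order $G_N^{j-1}m_A^jc^{4-2j-2p}$, when the moments are normalised as derivatives of the Newtonian potential. Magnetic moments and time derivatives cost further powers of $1/c$. A cluster requires $j\ge2$, and spherical symmetry excludes $p=1$. The terms with $p=0$ only determine $M_A$. Through order $c^{-4}$ this leaves $j=p=2$ alone.

Up to a redefinition of the positions, and to all orders in the inverse separations, it follows that
\begin{equation}\label{L2}
\mathcal L=\mathcal L^{GR}_{2PN}(G_N,M_A)+\sum_A\mathcal L_A+\mathcal O(c^{-6}),\qquad
\mathcal L_A=\frac{G_NM_A^2}{c^4}\sum_{l\ge2}\lambda_l\,E^A_LE^A_L .
\end{equation}
Here $L=i_1\dots i_l$ is a multi-index, and $E^A_L=-\partial_L\sum_{B\ne A}G_NM_B/|\mathbf x-\mathbf r_B|$ at $\mathbf x=\mathbf r_A$. The sum over $l$ is an asymptotic series. It remains to find the numbers $\lambda_l$.

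\subsection{The tidal coefficients:}
Place one particle at the origin of the static background
\begin{equation*}
\phi=\chi\equiv\frac1{l!}E_Lx^L,\qquad R_{ij}[\gamma]=2\chi_i\chi_j ,
\end{equation*}
where $E_L$ is symmetric and trace-free, $l\ge2$, and subscripts on scalars denote derivatives. By \eqref{ricci} this metric is Ricci-flat through second order in $\chi$. The particle follows a geodesic, and its trace-reversed stress tensor is $\frac12mP\delta^3$.

At order $m^2$ the exchange of $\tilde g$ is scale-free and gives zero. The field $h$ couples to the particle through $\frac m4\langle P\delta^3,h\rangle$. Split static tensors into a part $fP$ and a spatial part, labelled 1 and 2. By \eqref{blocks} these are orthogonal, and mixed time-space components decouple by time reversal. Eliminating $h$ with \eqref{aux} gives the Lagrangian
\begin{equation}\label{match}
2\pi G_Nm^2\,\mathcal M_{11}(0,0),\qquad\mathcal M=\big[F^{-1}(\Box_g)+\mathcal E\big]^{-1},
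\end{equation}
where kernels refer to the measure $\sqrt{-g}\,d^3x$. Hence $\lambda_lE_LE_L$ is the part of $2\pi\mathcal M_{11}(0,0)$ quadratic in $\chi$.

By \eqref{blocks} the off-diagonal blocks of $\Box_g$ are $\mathcal O(\chi^2)$, so they do not affect $\mathcal M_{11}$ at this order. Its 11 block is $D+V$. A perturbation $fP$ corresponds to $\delta\phi=-f/2$ at fixed $\gamma$, so varying \eqref{ricci} gives
\begin{equation*}
\mathcal E_{11}=D,\qquad(\mathcal E_{21}f)_{ij}=-2(\chi_if_j+\chi_jf_i).
\end{equation*}
At zeroth order $\mathcal E_{22}=\Delta\Pi$, where $\Pi$ is the orthogonal projector that annihilates the tensors $\partial_i\zeta_j+\partial_j\zeta_i$. Since $1/F+z=1/q$, block inversion yields
\begin{equation*}
\mathcal M_{11}^{-1}=\frac1{q(D+V)}-V-\mathcal E_{12}\big[q\,\Pi+F\,(1-\Pi)\big]\mathcal E_{21}+\mathcal O(\chi^3).
\end{equation*}
Put $\psi=q(\Delta)\delta^3$ and $Y=\mathcal E_{21}\psi$. Then, through second order,
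\begin{equation}\label{three}
\mathcal M_{11}(0,0)=q(D+V)(0,0)+\int d^3x\,V\psi^2+\frac12\big\langle Y,\big[q\,\Pi+F\,(1-\Pi)\big]Y\big\rangle .
\end{equation}
The factor $\frac12$ comes from the norm of $P$ in \eqref{blocks}.

The three terms are evaluated in Appendix C. For every $l\ge2$ the result is
\begin{equation}\label{lambda}
\begin{split}
\lambda_l=\frac1\pi\int_0^\infty\!dk\,k^2\bigg\{&-\frac{14l^2+24l+7}{2(l+1)(2l+1)!!}\,q^{(l)}\\
&+\frac{4^l\,k^{2l-4}}{(l-1)!\,(2l-1)!!}\Big[F\big(b^{(l-1)}\big)^2+\frac{l-1}2\,q\big(q^{(l-2)}\big)^2-k^2\big(q^{(l-1)}\big)^2\Big]\bigg\},
\end{split}
\end{equation}
where all functions and their $z$-derivatives are taken at $z=-k^2$. The integral converges, because $b^{(j)}=\mathcal O(k^{-2j})$, $q^{(j)}=\mathcal O(k^{-2j-2})$ and $F=\mathcal O(k^{-2})$. Appendix C also gives two independent checks.

For the ultraviolet model \eqref{lambda} is exact in $\sigma$. Using $q=-\sigma\int_0^\kappa e^{sz}ds+\mathcal O(\sigma^2)$, we obtain
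\begin{equation}\label{small}
\lambda_l=\frac{(14l^2+24l+7)\,\sigma\kappa^{l-1/2}}{4\sqrt\pi\,(l+1)(2l-1)(2l+1)!!}+\mathcal O(\sigma^2),\qquad
\lambda_2=\frac{37\,\sigma\kappa^{3/2}}{180\sqrt\pi}+\mathcal O(\sigma^2).
\end{equation}
The half-integer powers of $\kappa$ explain why there is no conflict with \cite{Accettulli}. An expansion of the action in derivatives produces only integer powers.

The ghost-free model has $b(-\infty)=0$, so our argument for the $n$-body remainder in \eqref{L2} does not cover it. Its one-body response \eqref{lambda} nevertheless converges, and
\begin{equation}\label{gf}
\lambda_2=\frac{\kappa^{3/2}}{4\sqrt\pi}\Big[\frac{64}9\big(3\sqrt3-4\sqrt2\big)-\frac{41}{15}\Big]\approx-0.85\,\kappa^{3/2}.
\end{equation}

\subsection{The binary system and the barycentre:}
Since $\partial_Lr^{-1}\,\partial_Lr^{-1}=l!\,(2l-1)!!\,r^{-2l-2}$, the correction to the Lagrangian of a binary is
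\begin{equation}\label{binary}
\mathcal L_1+\mathcal L_2=\frac{2G_N^3M_1^2M_2^2}{c^4}\sum_{l\ge2}\frac{l!\,(2l-1)!!\,\lambda_l}{r^{2l+2}}
=\frac{12\lambda_2G_N^3M_1^2M_2^2}{c^4r^6}+\dots
\end{equation}
In the ultraviolet model with small $\sigma>0$ this is an attraction.

For an orbit with semi-latus rectum $p$ and eccentricity $e$, the leading term adds $72\lambda_2G_N^2M_1M_2/(c^4p\,r^5)$ to the right-hand side of the orbit equation $d^2r^{-1}/d\varphi^2+r^{-1}=1/p$. Its resonant part advances the periastron, in each revolution, by
\begin{equation*}
\Delta\varphi=\frac{360\pi\lambda_2G_N^2M_1M_2}{c^4p^5}\Big(1+\frac32e^2+\frac18e^4\Big).
\end{equation*}
No change of $G_N$ or of the masses can imitate this dependence on $p$.

The terms $\mathcal L_A$ are translation invariant and contain no velocities, so a boost changes them only at order $c^{-6}$. In the positions of \eqref{L2}, the barycentre through order $c^{-4}$ is therefore the general relativistic one, to all orders in $\kappa/r^2$.

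A correction is unavoidable at the next order. A translation by $\mathbf d$ changes $M\mathbf R$ by $M\mathbf d$, and the energy $Mc^2$ contains $-\sum_A\mathcal L_A$. Hence the order-$c^{-6}$ correction is
\begin{equation}\label{bary3}
M\mathbf R-[M\mathbf R]^{GR}=-\frac{G_N}{c^6}\sum_AM_A^2\sum_{l\ge2}\lambda_l\,E_L^AE_L^A\;\mathbf r_A
\end{equation}
plus a translation-invariant vector of the same order. A common shift of all positions removes that vector. Equation \eqref{bary3} is the power-law correction that takes the place of the one in \eqref{old}.

\section{Conclusion:}
We have obtained the 1.5PN Lagrangian and barycentre of $n$ point masses without expanding in $\sigma$, $\kappa$ or $1/\Lambda$. For the ultraviolet model they agree with GR up to exponentially small terms. Power-law deviations begin at 2PN order in the dynamics and at 3PN order in the barycentre. They arise because the nonlocal field around a point mass has a finite size and can be polarised.

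The barycentre \eqref{bary} is independent of terms cubic in the curvature, whereas $W_{ABC}$ and $\lambda_l$ refer to the minimal action \eqref{action}. The 2PN result is an expansion for $r\gg\sqrt\kappa$ and rests on the standard worldline effective action. The point-mass expansion also requires $G_Nm_A/c^2\ll\sqrt\kappa$. Bodies larger than $\sqrt\kappa$ have tidal coefficients set by their own structure, so we infer no astronomical bound from \eqref{binary}.

\appendix
\section{The effective Lagrangian of an $n$-body system:}
\subsection{The static identities:}
The tensor $P$ has trace 2, so $P^{\alpha\beta}X_{\alpha\beta}-\frac12P^\alpha_{\ \alpha}X^\beta_{\ \beta}=2X_{\alpha\beta}N^\alpha N^\beta$. This proves the first two relations in \eqref{blocks}.

Staticity gives $\nabla_\alpha N_\beta=-N_\alpha\phi_\beta$ and hence $\Box_gN_\beta=-|\nabla\phi|^2N_\beta$, with the norm taken in $g$. Therefore
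\begin{equation*}
\Box_gP_{\alpha\beta}=-4|\nabla\phi|^2N_\alpha N_\beta-4\phi_\alpha\phi_\beta
=VP_{\alpha\beta}+4\big[|\nabla\phi|^2(g_{\alpha\beta}+N_\alpha N_\beta)-\phi_\alpha\phi_\beta\big].
\end{equation*}
The last term is the spatial tensor $Y_0$. The cross term $\nabla^\alpha f\,\nabla_\alpha P$ vanishes because $N^\alpha f_\alpha=0$. This proves the third relation.

\subsection{The nonlinear vertex:}
Write $a[z,z']=(a(z)-a(z'))/(z-z')$. The first variation of $[D,a(D)]=0$ shows that the Fourier kernel of $\delta a(D)$ is $a[-k^2,-k'^2]$ times that of $\delta D=2\phi\Delta$. The cubic part of \eqref{static} is thus
\begin{equation*}
\frac1{4\pi G_N}\int d^3x\,\phi(\mathbf x)\,\Big\{a[\Delta_1,\Delta_2]\,\Delta\phi(\mathbf x_1)\,\Delta\phi(\mathbf x_2)\Big\}_{\mathbf x_1=\mathbf x_2=\mathbf x}.
\end{equation*}
Insert $\Delta\phi=4\pi G_N\sum_Am_Ab(\Delta)\delta^3(\mathbf x-\mathbf r_A)$ and use
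\begin{equation*}
a[z,z']\,b(z)b(z')=-b[z,z']=-\int d\nu(s)\,s\int_0^1d\alpha\,e^{\alpha sz+(1-\alpha)sz'} .
\end{equation*}
With $K_s(\mathbf x)=(4\pi s)^{-3/2}e^{-x^2/4s}$, the cubic term becomes
\begin{equation*}
4\pi G_N\sum_{A,B}m_Am_B\int_{s>0} d\nu(s)\,s\int_0^1d\alpha\int d^3x\,U(\mathbf x)\,K_{\alpha s}(\mathbf x-\mathbf r_A)\,K_{(1-\alpha)s}(\mathbf x-\mathbf r_B).
\end{equation*}
The product of the two Gaussians is $K_s(\mathbf r_A-\mathbf r_B)\,K_{\alpha(1-\alpha)s}(\mathbf x-(1-\alpha)\mathbf r_A-\alpha\mathbf r_B)$. The identity $K_s*u_{s'}=u_{s+s'}$ then gives \eqref{W}.

\section{The effective barycentre:}
We prove \eqref{bounds}. The inequality $x^2/4s+\mu_0^2s\ge\mu_0x$ implies, for $\mu<\mu_0$ and $j\ge0$,
\begin{equation}\label{gauss}
s^{-j}e^{-x^2/4s}\le\mathrm{const}\cdot x^{-2j}\,e^{\mu_0^2s-\mu x}.
\end{equation}
Also $|u_s(x)-1/x|\le e^{-x^2/4s}/x$. Integration against $|\nu|$, together with $\int d\nu=1$, gives the estimate for $u_{AB}$.

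In \eqref{W} the smoothing parameter $T=s'+\alpha(1-\alpha)s$ is at most $s+s'$. The same bounds therefore allow us to replace $u_T$ by $1/r_{AB}$ in $W_{AAB}$. The remaining integral is $\int_{s>0}d\nu/\sqrt{4\pi s}=u(0)/2$.

For $A\ne B$ we use $u_T\le[\pi\alpha(1-\alpha)s]^{-1/2}$. Denoting the total variation of $\nu$ by $\|\nu\|$, we get
\begin{equation*}
|W_{ABC}|\le\|\nu\|\int_{s>0}d|\nu|(s)\,\frac{e^{-r_{AB}^2/4s}}{2s}=\mathcal O(e^{-\mu r_{AB}}).
\end{equation*}

Derivatives of the Gaussians are covered by \eqref{gauss}. For the derivative of $u_T$ in $W_{ABC}$ we use $|\nabla u_T(\mathbf x)|\le\mathrm{const}/(T+x^2)$, and by symmetry we take $\alpha\le\frac12$. If $C\ne A$, then $T+x^2\ge\min\{r^2/4,\ sr/4r_{AB}\}$. If $C=A$, differentiating the argument supplies a factor $\alpha$, and $\alpha/T\le2/s$. The resulting powers of $1/s$ and $r_{AB}$ are absorbed by \eqref{gauss}.

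\section{The effective dynamics at second post-Newtonian order:}
Write $E^2=E_LE_L$ and $[f]=(2\pi)^{-3}\int d^3k\,f(-k^2)$, so that $[e^{sz}]=(4\pi s)^{-3/2}$.

\subsection{The heat-kernel term:}
We have $q(z)=-\int_0^\infty ds\,\nu((s,\infty))e^{sz}$. If
\begin{equation*}
e^{s(D+V)}(0,0)=(4\pi s)^{-3/2}\big(1+\theta_ls^lE^2+\dots\big),
\end{equation*}
then the first term of \eqref{three} contributes $\theta_lE^2[q^{(l)}]$. There are two additive contributions to $\theta_l$.

The first comes from $V=-4|\nabla\chi|^2$ and $R[\gamma]=2|\nabla\chi|^2$, which are already of second order. We use the known result \cite{Heat} that the terms of $(4\pi s)^{3/2}e^{s(\Delta_\gamma+V)}(\mathbf x,\mathbf x)$ linear in the potential and the curvature are
\begin{equation*}
\sum_{j\ge0}\frac{j!\,s^{j+1}}{(2j+1)!}\,\Delta^j\Big(V+\frac{j+1}{2(2j+3)}R[\gamma]\Big).
\end{equation*}
At the origin only $j=l-1$ survives, with $\Delta^{l-1}|\nabla\chi|^2=2^{l-1}E^2$. The contribution to $\theta_l$ is $[\,l-4(2l+1)\,]/(2l+1)!!$.

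The second comes from the factor $e^{2\chi}$ in $D$, and here $\gamma$ may be taken flat. Relative to $e^{-2\chi}d^3x$, the kernel of $(\omega-e^{2\chi}\Delta)^{-1}$ is the flat kernel of $(\omega-\Delta-J)^{-1}$, where $J=2\omega\chi-2\omega\chi^2+\dots$. We apply the Feynman--Kac formula with a Brownian loop $\mathbf x_\alpha$, $0\le\alpha\le1$, based at the origin. Since $\chi$ is harmonic, Wick's rule gives
\begin{equation}\label{wick}
\mathbb E\,\chi(\mathbf x_\alpha)\chi(\mathbf x_{\alpha'})=\frac{E^2}{l!}\big(2s\,\alpha(1-\alpha')\big)^l,\qquad\alpha\le\alpha' .
\end{equation}
After integration over $\alpha$ and $\alpha'$, the second-order part of the resolvent is
\begin{equation*}
\frac{E^2}{(2l+1)!!}\int_0^\infty\frac{ds\,e^{-\omega s}}{(4\pi s)^{3/2}}\Big(-2\omega s^{l+1}+\frac{2\omega^2s^{l+2}}{l+1}\Big).
\end{equation*}
Integration by parts replaces $\omega$ by $\partial_s$, with no boundary terms. The contribution to $\theta_l$ is $-(2l-1)/[(2l+2)(2l+1)!!]$. Altogether,
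\begin{equation}\label{theta}
\theta_l=-\frac{14l^2+24l+7}{2(l+1)(2l+1)!!}.
\end{equation}

\subsection{The remaining terms:}
We use three elementary facts.
\begin{enumerate}
\item If $H$ is a homogeneous harmonic polynomial of degree $j$, the Fourier transform of $H(\mathbf x)f(\Delta)\delta^3$ is $(-2i)^jH(\mathbf k)f^{(j)}(-k^2)$.
\item The average of $|\nabla^{l-j}\chi|^2$ over the sphere of radius $k$ is $k^{2j}E^2/[\,j!\,(2j+1)!!\,]$.
\item For a spatial tensor $Y$ put $d_i=\partial_jY_{ij}-\frac12\partial_iY_{jj}$. Then $(1-\Pi)Y=\partial_i\zeta_j+\partial_j\zeta_i$ with $\Delta\zeta_i=d_i$. Its squared norm at momentum $\mathbf k$ is $2|\hat d|^2/k^2$.
\end{enumerate}
Set $\Omega_l=4^lE^2/[(l-1)!\,(2l-1)!!]$. The first two facts, applied to $\chi_i\psi$, give
\begin{equation}\label{t2}
\int d^3x\,V\psi^2=-\Omega_l\big[k^{2l-2}\big(q^{(l-1)}\big)^2\big].
\end{equation}

For $Y_{ij}=-2(\chi_i\psi_j+\chi_j\psi_i)$ we find $d_i=-2\chi_i\Delta\psi=2\chi_i\,b(\Delta)\delta^3$, since $\chi_i\delta^3=0$. Thus
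\begin{equation}\label{t3}
\frac12\langle Y,F\,(1-\Pi)Y\rangle=\Omega_l\big[k^{2l-4}F\big(b^{(l-1)}\big)^2\big].
\end{equation}

Finally, $Y_{ij}=4\chi_{ij}\psi-2\partial_i(\chi_j\psi)-2\partial_j(\chi_i\psi)$, so $\Pi Y=\Pi(4\chi_{ij}\psi)$. By homogeneity $k^j\chi_{ij}(\mathbf k)=(l-1)\chi_i(\mathbf k)$. The squared norm of $\Pi Y$ at momentum $\mathbf k$ is therefore
\begin{equation*}
4^l\big(q^{(l-2)}\big)^2\Big(\chi_{ij}\chi_{ij}-\frac{2(l-1)^2}{k^2}\chi_i\chi_i\Big)(\mathbf k).
\end{equation*}
Its angular average is $(l-1)\Omega_lk^{2l-4}(q^{(l-2)})^2$, and so
\begin{equation}\label{t4}
\frac12\langle Y,q\,\Pi Y\rangle=\frac{l-1}2\,\Omega_l\big[k^{2l-4}q\big(q^{(l-2)}\big)^2\big].
\end{equation}
Inserting \eqref{theta}--\eqref{t4} into \eqref{three} proves \eqref{lambda}.

For $b=e^z$ we have $q=-\int_0^1e^{sz}ds$. In units of $(4\pi)^{-3/2}$, Gaussian integration gives
\begin{equation*}
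[q'']=-\frac23,\qquad[Fb'^2]=\sqrt2-2,\qquad[q^3]=8\big(1-2\sqrt2+\sqrt3\big),\qquad[k^2q'^2]=\frac{8-5\sqrt2}3 .
\end{equation*}
These values yield \eqref{gf}.

\subsection{Two checks:}
Without $V$, our calculation gives $\theta_2=1/10$. On the other hand, in a static vacuum $D$ is conjugate to $\Delta_\Sigma+\frac14|\nabla\phi|^2$, where $\Delta_\Sigma$ is the Laplacian of the physical spatial metric. That metric has zero scalar curvature, and its Ricci tensor at the origin is $E_{ij}$. The standard heat coefficient \cite{Vassilevich} is then
\begin{equation*}
\frac1{180}\big(R_{ijkm}R^{ijkm}-R_{ij}R^{ij}\big)+\frac1{24}\Delta|\nabla\phi|^2=\Big(\frac1{60}+\frac1{12}\Big)E^2=\frac{E^2}{10},
\end{equation*}
in agreement.

The nonlinear terms can be tested for every $l$ with $b=1/(1-z)$, for which $F=-1$ and $q=-b$. Since $F$ is constant and the source is conserved, $\mathcal E$ in \eqref{match} may be replaced by the Lichnerowicz operator $h\mapsto\Box_gh_{\alpha\beta}+2R_{\alpha\gamma\beta\delta}h^{\gamma\delta}$. Then $\mathcal M$ is the function $q$ of this operator. The curvature term maps $fP$ to $4f\chi_{ij}$. By \eqref{wick}, applied to $\chi_{ij}$, it adds $4/[(l-1)(2l-3)!!]$ to $\theta_l$. Its contribution to $\lambda_l$ is
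\begin{equation*}
-\frac{\Gamma(l-\frac12)}{\sqrt\pi\,(l-1)(2l-3)!!}.
\end{equation*}
The second line of \eqref{lambda} must reproduce this number. For this filter its square bracket is $-(l-1)!\,(l-2)!\,(l-\frac12)\,b^{2l-1}$, and $\int_0^\infty dk\,k^{2l-2}b^{2l-1}=\Gamma(l-\frac12)^2/[2\,(2l-2)!]$. The duplication formula for $\Gamma$ shows that the two results coincide.

\end{document}
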